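# Blobbed topological recursion is integrable exactly when its blobs are

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved that blobbed topological recursion with KP integrable blobs is KP integrable. We prove that this condition is also necessary, order by order in $\hbar$. We deduce that on a compact curve the non-perturbative differentials are the only KP integrable outputs. We give a closed formula for the kernel of the output. We also prove the corresponding equivalence for the BKP hierarchy.

## 1. Results

### Setting

Let $\Sigma$ be a connected Riemann surface, not necessarily compact. Let $R$ be $\mathbb C[[\hbar]]$ or $\mathbb C[\hbar]/\hbar^N$. In a coordinate $z$ put $B_0=dz_1dz_2/(z_1-z_2)^2$.

A *system* $\phi=(\phi_n)_{n\ge1}$ consists of symmetric $n$-differentials with coefficients in $R$. They are holomorphic, except that $\phi_2$ has the same pole as $B_0$ on the diagonal. Write $\tilde\phi_n=\phi_n-\delta_{n,2}B_0$. A coordinate centred at a point defines a series $\tau^\phi\in R[[t_1,t_2,\dots]]$ with $\tau^\phi(0)=1$ by
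$$\tilde\phi_n=\sum_{k_1,\dots,k_n}\partial_{t_{k_1}}\cdots\partial_{t_{k_n}}\log\tau^\phi(0)\prod_i z_i^{k_i-1}dz_i. \tag{1}$$
Put $\xi_t(z)=\sum_k t_kz^{-k}$, $[z]=(z^k/k)_{k\ge1}$, and
$$\mathcal H(\tau)(t,t')=\operatorname*{res}_{z=0}e^{\xi_t(z)-\xi_{t'}(z)}\,\tau(t-[z])\,\tau(t'+[z])\,\frac{dz}{z^2}.$$
The system is *KP integrable* if $\mathcal H(\tau^\phi)=0$.

A *disc* is an open subset of $\Sigma$ with a coordinate identifying it with $\{|z|<1\}$. Every finite set lies in a disc: thicken an arc through it. By Lemma 1 below, KP integrability does not depend on the point or the coordinate. It is equivalent to the existence, on every disc, of a *kernel* $K=\frac1{z-w}+K_{\rm reg}(z,w)$ with $K_{\rm reg}$ holomorphic and
$$\phi_1=K_{\rm reg}(z,z)\,dz,\qquad \phi_n=(-1)^{n-1}\sum_{n\text{-cycles }\pi}\ \prod_i K(z_i,z_{\pi(i)})\,dz_i\quad(n\ge2). \tag{2}$$

Blobbed topological recursion [1, §4.3] takes a finite set $\mathcal P\subset\Sigma$ of key points, meromorphic germs $dx,dy$ at $\mathcal P$, and a system $\phi$ of *blobs*. It produces a system $\omega$ on $\Sigma\setminus\mathcal P$. These data are arbitrary throughout. We exclude the trivial case $\mathcal P=\emptyset$.

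### Previously known results

- Generalized topological recursion on a compact curve, without blobs, is KP integrable exactly in genus zero [2, 3, 4].
- In any genus, the non-perturbative differentials built from the Riemann theta function are KP integrable. This was conjectured by Borot and Eynard [8] and proved in [5]; see also [12].
- The most general result is [1, §4.6]: **if $\phi$ is KP integrable, then so is $\omega$.** Its proof is a deformation argument. It gives neither a necessary condition nor a closed formula for the kernel.
- For the BKP hierarchy, $\mathbb Z_2$-equivariant recursion is established for several families of tau functions [6, 7], following [10]. An appendix of [6] also discusses global BKP integrability in that setting.

### New results

**Theorem A.** *For every $N$, the system $\omega$ is KP integrable modulo $\hbar^N$ if and only if $\phi$ is. In particular, $\omega$ is KP integrable if and only if $\phi$ is.*

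The proof shows that the first nonzero $\hbar$-coefficients of $\mathcal H(\tau^\omega)$ and $\mathcal H(\tau^\phi)$ are equal, in the coordinate of a disc containing $\mathcal P$.

For compact $\Sigma$ of genus $\mathfrak g$, let $\eta=(\eta_1,\dots,\eta_{\mathfrak g})$ be the normalized holomorphic differentials, $B$ the normalized Bergman kernel, and $\theta$ the Riemann theta function. Every system on $\Sigma$ has the form
$$\phi_n=\delta_{n,2}B+\prod_{i=1}^n\big(\eta(p_i)\cdot\partial_v\big)\log\Theta(v)\Big|_{v=0}, \tag{3}$$
where $\Theta\in R[[v_1,\dots,v_{\mathfrak g}]]$ is an arbitrary invertible series.

**Theorem B.** *Let $\Sigma$ be compact. Then $\omega$ is KP integrable if and only if, up to a constant factor,*
$$\Theta(v)=e^{\lambda\cdot v}\,\theta(\zeta+v)$$
*for some $\lambda,\zeta\in R^{\mathfrak g}$ with $\theta(\zeta)$ invertible.*

These blobs give the non-perturbative differentials [1, §4.5], with arbitrary $\hbar$-dependent characteristics. Thus Theorem B is a converse to the Borot–Eynard conjecture: no other holomorphic blobs make the recursion KP integrable.

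Next fix a disc $U\supset\mathcal P$, and let $\psi$ be the generalized topological recursion for $(dx,dy,\mathcal P,B_0)$. The germs $dx,dy$ enter only through $\psi$, so from now on $x,y$ are ordinary variables. For $i=(r,k)\in\mathcal P\times\mathbb Z_{\ge0}$ put $D_ih=h^{(k)}(r)/k!$. Define a matrix $A$ by
$$\frac1{z-w}\exp\sum_{n\ge1}\frac1{n!}\int_w^z\!\!\cdots\!\int_w^z\tilde\psi_n=\frac1{z-w}+\sum_{i,j}A_{ij}\,D_i^xD_j^y\frac1{(z-x)(w-y)}. \tag{4}$$
It is $O(\hbar)$, has finitely many nonzero entries at each order in $\hbar$, and does not depend on the blobs.

**Theorem C.** *Let $\phi$ be KP integrable, with kernel $K^\phi$ on $U$. Put*
$$\alpha_i(z)=D_i^xK^\phi(z,x),\qquad \beta_j(w)=-D_j^yK^\phi(y,w),\qquad S_{ji}=D_j^yD_i^xK^\phi_{\rm reg}(y,x).$$
*Then $\omega$ satisfies (2) on $U\setminus\mathcal P$ with the kernel*
$$K^\omega(z,w)=K^\phi(z,w)+\sum_{i,j}\alpha_i(z)\big[(1+AS)^{-1}A\big]_{ij}\,\beta_j(w). \tag{5}$$

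Finally, let $\sigma\ne\mathrm{id}$ be a holomorphic involution of $\Sigma$ with a fixed point $o$. In coordinates with $z\circ\sigma=-z$, put $B_-=B_0+dz_1dz_2/(z_1+z_2)^2$. An *odd system* is defined like a system, except that it is $\sigma$-anti-invariant in each argument and $\phi_2$ has the poles of $B_-$.

Its series $\tau^\phi(t_1,t_3,\dots)$ at $o$ is defined by (1) with $2^{-n}(\phi_n-\delta_{n,2}B_-)$ on the left. The odd system is *BKP integrable* at $o$ if
$$\mathcal H_B(\tau)=\operatorname*{res}_{z=0}e^{\xi_t(z)-\xi_{t'}(z)}\,\tau(t-2[z])\,\tau(t'+2[z])\frac{dz}z-\tau(t)\tau(t')$$
vanishes for $\tau=\tau^\phi$. Only odd times occur here. The choice of $z$ is immaterial, since odd coordinate changes act by BKP symmetries.

If $\mathcal P\cap\sigma\mathcal P=\emptyset$, an odd system is an ordinary system near $\mathcal P$, so it can serve as blobs there.

**Theorem D.** *Let $\phi$ be an odd system and let $\mathcal P\cap\sigma\mathcal P=\emptyset$. The blobbed differentials extend to an odd system $\omega$ on $\Sigma\setminus(\mathcal P\cup\sigma\mathcal P)$. For every $N$, it is BKP integrable at $o$ modulo $\hbar^N$ if and only if $\phi$ is.*

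This gives a Prym analogue of the Borot–Eynard conjecture (Corollary 4).

The proofs treat the recursion as the insertion of an operator at the key points, a viewpoint found in Kostov–Orantin [13]. Using a local tau function to remove a residue of the Hirota form is in the spirit of Givental [11]. We use the genus zero theorem of [3, 4], but not the integrability theorem of [1].

## 2. Preliminaries

All proofs are carried out over $R=\mathbb C[\hbar]/\hbar^N$, with $N$ arbitrary.

### Quoted facts

The first two facts are classical [15, 16]; see also [2] and [5, §1.2]. They hold over any commutative $\mathbb C$-algebra.

**(F1)** Let $\tau(0)=1$. Then $\mathcal H(\tau)=0$ if and only if the differentials (1) satisfy (2) for a formal kernel. This condition is coordinate independent. In that case $K(z,w)=\tau([z]-[w])/(z-w)$, and Fay's identity holds:
$$\det\big(K(z_i,w_j)\big)_{i,j\le2}=\det\Big(\frac1{z_i-w_j}\Big)_{i,j\le2}\ \tau([z_1]-[w_1]+[z_2]-[w_2]).$$

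**(F2)** For such $\tau$, the Taylor coefficients in $t$ of $w_\tau=e^{\xi_t(z)}\tau(t-[z])$ span a submodule $W_\tau$ with $R((z))=W_\tau\oplus zR[[z]]$. This submodule determines $\tau$.

**(F3)** Blobbed recursion does not depend on the auxiliary Bergman kernel [1, §4.4]. On a disc $U\supset\mathcal P$ we may therefore use $B_0$. Then $\tilde\omega_n$ is the sum over connected graphs with $n$ leaves, weighted by $1/|\mathrm{Aut}|$, whose vertices carry $\tilde\psi_m$ or $\tilde\phi_m$. Each internal edge joins a $\psi$-vertex to a $\phi$-vertex and carries the pairing $\sum_{r\in\mathcal P}\operatorname{res}_r\tilde\psi\int\tilde\phi$.

**(F4)** Each $\tilde\psi_n$ is a finite linear combination of products of forms $(z_i-r)^{-k-1}dz_i$ with $r\in\mathcal P$ and $k\ge1$. It is $O(\hbar^{\max(1,n-2)})$. The system $\psi$ on $\mathbb P^1\setminus\mathcal P$ is KP integrable ([3, Theorem 1.1] and [4, Theorem 6.4], as used in [1, §4.6]).

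### Continuation of the kernel

In [1], analytic continuation of the kernel is part of the definition of integrability. It is in fact automatic.

**Lemma 1.** *Let $\phi$ be a system on a disc $U$ with $\mathcal H(\tau^\phi)=0$. Then $E(z,w)=\tau^\phi([z]-[w])$ is the Taylor series of a holomorphic function on $U^2$.*

*Proof.* Put $Y=\tau^\phi([z]-[z+a]+[w+b]-[w])$. Fay's identity reads
$$E(z,w)E(w+b,z+a)=Y+\frac{(z-w)(w+b-z-a)}{ab}\Big(Y-E(z,z+a)E(w+b,w)\Big).$$
The last bracket is divisible by $ab$. By (1), each coefficient of the right side in $a,b$ is a polynomial in $z,w$ and in finitely many derivatives of the $\tilde\phi_n$ with arguments $z$ or $w$. So it is holomorphic on $U^2$.

Let $E^*(z,w)=E(w,z)$, and put $m_{\alpha\beta}=\partial^\alpha E\,\partial^\beta E^*$ for multi-indices $\alpha,\beta$. For a unit multi-index $e$,
$$\partial_em_{\alpha\beta}=m_{\alpha+e,\beta}+m_{\alpha,\beta+e},\qquad m_{\alpha\beta}m_{\gamma\delta}=m_{\alpha\delta}m_{\gamma\beta}. \tag{6}$$
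We have shown that all $m_{0\beta}$ are holomorphic on $U^2$. By the first relation, so are all $m_{\alpha\beta}$, and (6) holds on $U^2$. The series $E$ is a formal solution of the linear equations
$$m_{\gamma\delta}\,\partial^\epsilon h=m_{\epsilon\delta}\,\partial^\gamma h\qquad\text{for all }\gamma,\delta,\epsilon. \tag{7}$$

Fix $p\in U^2$. Since $m_{00}(0,0)=1$, some derivative of $m_{00}$ is nonzero at $p$ modulo $\hbar$. Hence some $m_{\alpha\beta}(p)$ is a unit. Put $\lambda_e=m_{\alpha,\beta+e}/m_{\alpha\beta}$. By (6),
$$\partial_{e'}\lambda_e=m_{\alpha,\beta+e+e'}/m_{\alpha\beta}-\lambda_e\lambda_{e'},$$
which is symmetric in $e,e'$. So there is an invertible holomorphic $v$ near $p$ with $\partial_ev=\lambda_ev$.

By (6), the function $h=m_{0\beta}/v$ satisfies $\partial^\gamma h=m_{\gamma\beta}/v$ for all $\gamma$. It therefore solves (7), and $\partial^\alpha h(p)$ is a unit. Any solution of (7) at $p$, even a formal one, is determined by its $\alpha$-th derivative at $p$. It is thus an $R$-multiple of $h$.

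The solutions therefore form a local system on the simply connected set $U^2$, and $E$ is the germ of a global section. ∎

Formulas (2) now hold on $U^n$ by analytic continuation. Any two points lie in a common disc, so the independence of the point claimed in §1 follows.

### The graph sum as an insertion

An *observable* is a polynomial in the derivatives $f^{(k)}(x)$, $k\ge1$, $x\in U$, of an indeterminate function $f$. A system $\phi$ defines a linear functional $\langle\cdot\rangle_\phi$ on observables, with $\langle1\rangle_\phi=1$, as follows. The joint cumulant of $f'(x_1),\dots,f'(x_n)$ is $\tilde\phi_n/\prod dx_i$, and cumulants of higher derivatives are obtained by differentiation.

Write $f_k(q)=f^{(k)}(q)/k!$ and $\ell_t(f)=\sum_k kt_kf_k(0)$. Then $\tau^\phi(t)=\langle e^{\ell_t(f)}\rangle_\phi$. By (F4),
$$\Psi[f]=\exp\sum_{n\ge1}\frac1{n!}\operatorname*{res}_{x_1\in\mathcal P}\cdots\operatorname*{res}_{x_n\in\mathcal P}\ \tilde\psi_n\prod_if(x_i)$$
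is an observable, and $\Psi\equiv1\pmod\hbar$. Here residues are summed over $\mathcal P$.

**Lemma 2.** *Let $\ell$ be a linear observable with formal coefficients, supported off $\mathcal P$. Put $h_\ell(x)=\ell(\log(\cdot-x))$. Then*
$$\langle\Psi\rangle_\phi\,\langle e^{\ell(f)}\rangle_\omega=\big\langle e^{\ell(f)}\,\Psi[f+h_\ell]\big\rangle_\phi. \tag{8}$$

*Proof.* Expand the right side in cumulants. Each $\tilde\psi_n$ is a $\psi$-vertex and each cumulant is a $\phi$-vertex. Each $f$ inside $\Psi$ is an internal edge, and each $\ell(f)$ is a leaf on a $\phi$-vertex. Each $h_\ell$ is a leaf on a $\psi$-vertex, because
$$\operatorname*{res}_{x\in\mathcal P}\frac{\tilde\psi_n(x,\dots)}{z-x}=\frac{\tilde\psi_n(z,\dots)}{dz}.$$
The result is the exponential of the sum over connected graphs. Graphs without leaves contribute $\langle\Psi\rangle_\phi$. The others contribute $\langle e^{\ell(f)}\rangle_\omega$, by (F3). ∎

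For $\ell=\ell_t$ we have $h_\ell=-\xi_t$.

## 3. Proof of Theorem A

### An intertwining identity

Let $\Lambda$ be a finite-dimensional commutative $\mathbb C$-algebra. Let $\rho\in\Lambda[u_1,u_2,\dots]$ be a polynomial with $\mathcal H(\rho)=0$. For a germ $F(x)$ at $q$, put $\rho_q[F]=\rho(F_1(q),F_2(q),\dots)$.

For $c\in\{0,\pm1\}$, define $T_c:\Lambda[[t]]\to\Lambda((q))[[t]]$ by substituting
$$F(x)=\sum_{j\ge1}\frac{x^j}j\,\partial_{t_j}-\xi_t(x)+c\log x$$
into $\rho_q[F]$, with all derivatives placed on the right. For $f$ holomorphic on the unit disc and $0<|q|<1$,
$$T_c\,e^{\ell_t(f)}=e^{\ell_t(f)}\,\rho_q[f-\xi_t+c\log x]. \tag{9}$$

**Proposition 3.** *For every $\tau\in\Lambda[[t]]$,*
$$\mathcal H(T_0\tau)=(T_1\otimes T_{-1})\,\mathcal H(\tau),$$
*where the two factors act on $t$ and $t'$ respectively.*

*Proof.* For arbitrary germs $F,G$ at $q$, consider the form in $z$
$$\Xi[F,G]=e^{G(z)-F(z)}\,\rho_q[F-\log(x-z)]\,\rho_q[G+\log(x-z)]\,dz.$$
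Put $y=z-q$, $u_k=F_k(q)$ and $u'_k=G_k(q)$. Then
$$\Xi=e^{G(q)-F(q)}\,e^{\sum_{k\ge1}(u'_k-u_k)y^k}\,\rho(u+[y^{-1}])\,\rho(u'-[y^{-1}])\,dy.$$
Hence
$$\operatorname*{res}_{z=q}\Xi[F,G]=e^{G(q)-F(q)}\,\mathcal H(\rho)(u',u)=0. \tag{10}$$

We prove the bilinear version of the proposition, for a pair $\tau(t),\tau'(t')$. On either side, the coefficient of a monomial in $t,t',q$ is a bilinear form in finitely many Taylor coefficients of $\tau$ and $\tau'$. Exponentials span every space of finite jets. So it suffices to take $\tau=e^{\ell_t(f)}$ and $\tau'=e^{\ell_{t'}(g)}$, with $f,g$ polynomials vanishing at $0$. We may then treat $q$ as a number with $0<|q|<1$.

Take $F=f-\xi_t+\log x$ and $G=g-\xi_{t'}-\log x$. Each $(t,t')$-coefficient of $\Xi[F,G]$ is meromorphic in $z\in\mathbb C$, with poles only at $0$ and $q$.

We have $\ell_{[z]}(f)=f(z)$ and $\xi_{[z]}(x)=\log x-\log(x-z)$. So by (9), the left side of the proposition is
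$$e^{\ell_t(f)+\ell_{t'}(g)}\operatorname*{res}_{z=0}\Xi.$$
On the other hand, $\xi_t(z)=\ell_t(-\log(1-x/z))$. Therefore
$$\mathcal H(\tau,\tau')=\frac1{2\pi i}\oint_{|z|=1}e^{\ell_t(f-\log(1-x/z))}\,e^{\ell_{t'}(g+\log(1-x/z))}\,e^{g(z)-f(z)}\frac{dz}{z^2}.$$
Applying (9) under the integral, the right side of the proposition is
$$e^{\ell_t(f)+\ell_{t'}(g)}\,\frac1{2\pi i}\oint_{|z|=1}\Xi.$$
The two expressions differ by the residue at $q$, which vanishes by (10). ∎

### Moving the key points

Choose a disc $U\supset\mathcal P$ with $0\notin\mathcal P$. The set
$$M=\{(q,s)\in\mathbb C^2:\ q+s\mathcal P\subset U\setminus\{0\}\}$$
is a convex open set minus finitely many complex lines, so it is connected. It contains $(0,1)$ and all $(q,0)$ with $0<|q|<1$. Define
$$\Psi_{q,s}[f]=\Psi[f(q+sx)],\qquad \tau_{q,s}(t)=\big\langle e^{\ell_t(f)}\,\Psi_{q,s}[f-\xi_t]\big\rangle_\phi.$$
The coefficients of $\tau_{q,s}$ are holomorphic on $M$. By Lemma 2, $\tau_{0,1}=\langle\Psi\rangle_\phi\,\tau^\omega$.

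Let $\tau^\psi$ be the tau function of $\psi$ at $\infty$ in the coordinate $1/z$. The residue theorem gives $\Psi[\sum u_kx^k]=\tau^\psi(-u)$. So the Taylor expansion of $\Psi_{q,s}$ at $s=0$ is $\rho_q$, where
$$\rho(u)=\tau^\psi(-su_1,-s^2u_2,\dots). \tag{11}$$
The Hirota equations are invariant under $t\mapsto-t$ and are weighted homogeneous. Thus $\mathcal H(\rho)=0$ by (F4). Over $\Lambda=R[s]/s^m$ the series $\rho$ is a polynomial, and $\rho\equiv1\pmod\hbar$.

Modulo $s^m$, the coefficients of $\tau_{q,s}$ are meromorphic in $q\in U$. Their Laurent expansions at $q=0$ are the coefficients of $T_0\tau^\phi$. Indeed, inserting $f_j(0)$ into $\langle e^{\ell_t(f)}\cdots\rangle_\phi$ acts as $\partial_{t_j}/j$.

Suppose that $\mathcal H(\tau^\phi)\equiv0\pmod{\hbar^k}$ for some $k\ge0$. Since $T_{\pm1}\equiv1\pmod\hbar$, Proposition 3 gives
$$\mathcal H(\tau_{q,s})\equiv\mathcal H(\tau^\phi)\pmod{\hbar^{k+1}}$$
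to all orders along $s=0$. By the identity theorem, this congruence holds on all of $M$. Evaluate it at $(0,1)$ and use $\langle\Psi\rangle_\phi=1+O(\hbar)$ to get
$$\mathcal H(\tau^\omega)\equiv\mathcal H(\tau^\phi)\pmod{\hbar^{k+1}}.$$
So the two series have the same order in $\hbar$ and the same leading coefficient. This proves Theorem A. ∎

## 4. Proof of Theorem B

By Theorem A, we must classify the KP integrable systems $\phi$ on a compact $\Sigma$. Fix a point $p$ and a coordinate $z$ at $p$. Let $\mathcal A\subset\mathbb C((z))$ be the Dedekind ring of meromorphic functions with no pole outside $p$.

Write $\eta=\sum V_kz^{k-1}dz$. The system (3) with $\Theta(v)=\theta(\zeta+v)$ has tau function
$$\tau_\zeta(t)=e^{Q(t)}\,\theta\Big(\zeta+\sum t_kV_k\Big)\Big/\theta(\zeta),$$
where $Q$ is the quadratic form defined by $B-B_0$. We use Krichever's theorem [14, 16] in the following form.

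> Each $\tau_\zeta$ is a KP tau function. Let $D$ be a nonspecial effective divisor of degree $\mathfrak g$ with $p\notin D$. Choose $\zeta$ so that $\theta(\zeta-\int_p\eta)$ has divisor $D$. Then, up to a factor in $1+z\mathbb C[[z]]$, the space $W_{\tau_\zeta}$ is the space $\mathcal A(D)$ of meromorphic functions whose poles outside $p$ are bounded by $D$.

The first assertion is an identity in $\zeta$, so it also holds for $\zeta\in R^{\mathfrak g}$. The factor $e^{\lambda\cdot v}$ multiplies $\tau_\zeta$ by the exponential of a linear form, which preserves the Hirota equations. This proves sufficiency.

For necessity, let $\tau=\tau^\phi$ be a KP tau function, and put $W=W_\tau$.

**Step 1: $W$ is an $\mathcal A$-module.** Let $a=\xi_c+\sum_{k\ge0}a_kz^k\in\mathcal A$, and put $\partial_c=\sum c_k\partial_{t_k}$. Applying $\partial_c$ to $\log\tau$ amounts to multiplying each $\tilde\phi_n$ by $a$ in one argument and taking the residue at $p$.

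By the residue theorem, this operation kills the holomorphic differentials $\phi_n-\delta_{n,2}B$. It sends $B-B_0$ to $-da+d\xi_c$. Hence $\partial_c\log\tau=-\sum ka_kt_k$, and therefore
$$a\,w_\tau=\Big(\partial_c+a_0+\sum ka_kt_k\Big)w_\tau.$$
Taking coefficients in $t$ gives $aW\subset W$.

**Step 2: reduction modulo $\hbar$.** Let $W_0\subset\mathbb C((z))$ be the reduction of $W$, and let $w_0$ be its element of the form $1+O(z)$. By (F2) and the Weierstrass gap theorem, $\mathcal A$ has codimension $\mathfrak g$ in the $\mathcal A$-module $w_0^{-1}W_0$.

This module is therefore a fractional ideal $\mathcal A(D)$, with $D$ effective of degree $\mathfrak g$ and $p\notin D$. It meets $z\mathbb C[[z]]$ trivially, so $h^0(D)=1$ and $D$ is nonspecial. Thus $W_0=\gamma_0W_{\tau_{\zeta_0}}$ for some $\zeta_0\in\mathbb C^{\mathfrak g}$ and $\gamma_0\in1+z\mathbb C[[z]]$.

**Step 3: all orders.** The $\mathcal A$-module $W_0$ is projective, so the surjection $W\to W_0$ has an $\mathcal A$-linear section $j$. Put $\gamma=j(w_0)/w_0\in1+\hbar R((z))$.

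Each $w\in W_0$ satisfies $aw=a'w_0$ for some $a,a'\in\mathcal A$ with $a\ne0$. Hence $j(w)=\gamma w$. By (F2), the kernel of $W\to W_0$ is $\hbar W$. Since $\hbar$ is nilpotent, it follows that $W=\gamma\,(W_0\otimes R)$.

Write $\gamma\gamma_0=e^{\xi_c+h}$, where $c$ is a finite vector with entries in $\hbar R$ and $h\in R[[z]]$. Constant factors do not change $W$, so we may assume $h(0)=0$. The definition of $w_\tau$ shows that:

- replacing $\tau(t)$ by $\tau(t-c)/\tau(-c)$ multiplies $W_\tau$ by $e^{\xi_c}$;
- multiplying $\tau$ by $e^{-\ell_t(h)}$ multiplies $W_\tau$ by $e^h$.

By (F2), $\tau$ is therefore $\tau_\zeta$ times the exponential of a linear form, where $\zeta=\zeta_0-\sum c_kV_k$. So $\phi_n$ is given by (3) with $\Theta=\theta(\zeta+v)$ for all $n\ge2$. For $n=1$ the difference is a holomorphic differential, hence of the form $\lambda\cdot\eta$.

By projectivity, the sections $j$ can be chosen compatibly for all $N$. The conclusion therefore also holds over $\mathbb C[[\hbar]]$. ∎

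## 5. Proof of Theorem C

By Theorem A and (F1), $\omega$ has the formal kernel $\langle e^{f(z)-f(w)}\rangle_\omega/(z-w)$, understood as a series in $w-z$. By Lemma 2, it suffices to prove
$$\langle\Psi\rangle_\phi=\det(1+AS), \tag{12}$$
$$\frac1{z-w}\Big\langle e^{f(z)-f(w)}\,\Psi\Big[f+\log\frac{z-x}{w-x}\Big]\Big\rangle_\phi=\det(1+AS)\,\Big(K^\phi+\alpha^T(1+AS)^{-1}A\beta\Big). \tag{13}$$
Formulas (2) then extend to $(U\setminus\mathcal P)^n$ by analytic continuation.

**Reduction to one point.** Put $\mathbf A=\sum A_{ij}D_i\otimes D_j$. Expand the determinant and the inverse in powers of $A$. The right sides become finite sums of contractions of copies of $\mathbf A$ with $K^\phi$ and $K^\phi_{\rm reg}$.

The left side of (4) equals $\Psi[\log\frac{z-x}{w-x}]/(z-w)$. So replacing $\Psi$ by $\Psi_{0,s}$ replaces $\mathbf A$ by the functional $h\mapsto s\,\mathbf A(h(sx,sy))$.

After this replacement, both sides of (12) and (13) are holomorphic, coefficientwise in $w-z$, on the connected set
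$$\{(z,s):\ z\in U,\ s\mathcal P\subset U\setminus\{z\}\}.$$
It suffices to compare them modulo each $s^m$, as Laurent series at $z=0$. By (11), we may thus assume that $\mathcal P=\{0\}$ and that $\Psi=\rho(u)$ is a polynomial tau function of the variables $u_k=f_k(0)$.

**The one-point case.** We use the boson–fermion correspondence [15]. It identifies polynomials in $u$ with the charge zero Fock space of the fields
$$\chi(z)=\sum_{i\ge0}(b_i^\dagger z^i+c_iz^{-i-1}),\qquad \chi^*(w)=\sum_{j\ge0}(c_j^\dagger w^j+b_jw^{-j-1}).$$
The only nonzero anticommutators are $\{b_i,b_i^\dagger\}=\{c_i,c_i^\dagger\}=1$, and
$$\chi(z)\chi^*(w)\,\rho=\frac{e^{\sum u_k(z^k-w^k)}}{z-w}\,\rho(u-[z^{-1}]+[w^{-1}]).$$
So the left side of (13) is $\langle\phi|\chi(z)\chi^*(w)|\rho\rangle$, where $\langle\phi|$ denotes the functional $\langle\cdot\rangle_\phi$.

Normalized tau functions correspond to exponentials of fermion bilinears. Reading off the coefficients from the two kernels gives
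$$|\rho\rangle=e^{\sum A_{ij}b_j^\dagger c_i^\dagger}|0\rangle,\qquad \langle\phi|=\langle0|e^{\sum S_{ji}c_ib_j}.$$
The Cauchy–Binet formula gives $\langle\phi|\rho\rangle=\det(1+AS)$, which is (12).

Moving creation operators to the left, we find
$$\langle\phi|\chi(z)=\sum_i\alpha_i(z)\langle\phi|c_i,\qquad \langle\phi|\chi^*(w)=\sum_j\beta_j(w)\langle\phi|b_j.$$
Also $\{c_i,\chi^*(w)\}=w^i$ and $\sum_i\alpha_i(z)w^i=K^\phi(z,w)$. Hence
$$\langle\phi|\chi(z)\chi^*(w)|\rho\rangle=K^\phi(z,w)\langle\phi|\rho\rangle+\sum_{i,j}\alpha_i(z)\beta_j(w)\,\langle\phi|c_ib_j|\rho\rangle.$$
Finally,
$$\langle\phi|c_ib_j|\rho\rangle=\partial_{S_{ji}}\det(1+AS)=\det(1+AS)\,\big[(1+AS)^{-1}A\big]_{ij}.$$
This proves (13). ∎

## 6. Proof of Theorem D

Choose a disc in $\Sigma/\sigma$ that contains the images of $o$ and $\mathcal P$ and no other branch point. Its preimage $U$ is a disc centred at $o$, with $\sigma(z)=-z$.

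**Extension of $\omega$.** Apply (F3) near $\mathcal P$. By (F4), inserting a two-valent vertex carrying $B_0$ into a leaf at a $\psi$-vertex does not change the weight of a graph. As in [1, §3.5], $\omega_n$ is therefore a sum over graphs in which all leaves are attached to $\phi$-vertices. Vertices with a leaf now carry $\phi_m$ instead of $\tilde\phi_m$. This expression makes sense for all arguments outside $\mathcal P\cup\sigma\mathcal P$, and it defines an odd system.

**Insertion formula.** Define $\langle\cdot\rangle_\phi^-$ using the cumulants $\phi_n-\delta_{n,2}B_-$. Then $\tau^\phi=\langle e^{\ell_t(f)/2}\rangle^-_\phi$. Put $\kappa(x,y)=-\log(x+y)$, so that $d_xd_y\kappa=B_--B_0$. Let
$$\Delta=\frac12\sum_{x,y,k,l}\partial_x^k\partial_y^l\kappa(x,y)\,\frac{\partial^2}{\partial f^{(k)}(x)\,\partial f^{(l)}(y)},$$
where $x,y$ run over the points on which the given expression depends.

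In the graphs above, split each two-valent $\phi$-vertex into $\phi_2-B_-$ and a remainder. There are three cases.

- Between two leaves, the remainder is the $B_-$ that is subtracted from $\omega_2$.
- Between a leaf and a $\psi$-vertex, it is $B_-$, and it shifts $f$ by $-\xi_t$.
- Between two internal edges, it is $B_--B_0$, and it produces the operator $e^\Delta$.

As in Lemma 2, we obtain
$$\langle e^\Delta\Psi\rangle^-_\phi\ \tau^\omega(t)=\big\langle e^{\ell_t(f)/2}\,(e^\Delta\Psi)[f-\xi_t]\big\rangle^-_\phi. \tag{14}$$

**Intertwining.** Let $\rho$ be as in Proposition 3, and put $\rho_q^-=e^\Delta\rho_q$. Define $T$ by substituting $\sum_{j\text{ odd}}\frac{2x^j}j\partial_{t_j}-\xi_t(x)$ into $\rho_q^-$, with derivatives on the right. We claim that
$$\mathcal H_B(T\tau)=(T\otimes T)\,\mathcal H_B(\tau). \tag{15}$$

This is clear for the term $\tau(t)\tau(t')$. For the residue term, it again suffices to treat the pair $e^{\ell_t(f)/2}$, $e^{\ell_{t'}(g)/2}$, where $f,g$ are odd polynomials. Put $F=f-\xi_t$, $G=g-\xi_{t'}$, $L_z(x)=\log\frac{x-z}{x+z}$, and
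$$\Xi^-=e^{G(z)-F(z)}\,\rho_q^-[F-L_z]\,\rho_q^-[G+L_z]\,\frac{dz}z.$$
We have $\xi_{2[z]}=-L_z$ and $\xi_t(z)=-\ell_t(L_z)/2$. So the computation in Proposition 3 identifies the two sides, up to a common factor, with $\operatorname{res}_{z=0}\Xi^-$ and $\frac1{2\pi i}\oint_{|z|=1}\Xi^-$. It remains to show that the residues at $z=\pm q$ vanish.

Near $z=q$, regard $F,G$ as arbitrary germs, and allow $k,l=0$ in $\Delta$. Each Laurent coefficient of $\Xi[F,G]$ is $e^{G(q)-F(q)}$ times a polynomial in derivatives, so the series $e^\Delta$ converges on it. For a polynomial $P$, the Gaussian shift rule gives
$$e^\Delta\big(e^{\pm F(z)}P[F]\big)=e^{\kappa(z,z)/2}\,e^{\pm F(z)}\,(e^\Delta P)[F\pm\kappa(z,\cdot)].$$
Since $e^{\kappa(z,z)}=1/(2z)$, this yields $\Xi^-=2\,(e^\Delta\otimes e^\Delta)\,\Xi$. Identity (10) holds for all germs $F,G$, so $\operatorname{res}_{z=q}\Xi^-=0$.

For our odd $F$ and $G$, the substitution $z\mapsto-z$ exchanges $F$ and $G$ in $\Xi^-$. So the residue at $-q$ also vanishes. This proves (15).

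**Conclusion.** Replace $\Psi$ by $\Psi_{q,s}$ on the right side of (14). The result is holomorphic on the complement in $M$ of the lines $2q+s(r+r')=0$, where $r,r'\in\mathcal P$. This set is connected, and it contains $(0,1)$ because $\mathcal P\cap\sigma\mathcal P=\emptyset$.

The expansion along $s=0$ is $T\tau^\phi$, with $\rho$ given by (11), and $T\equiv1\pmod\hbar$. As in §3, identity (15) shows that $\mathcal H_B(\tau^\omega)$ and $\mathcal H_B(\tau^\phi)$ have the same order in $\hbar$ and the same leading coefficient. ∎

**Corollary 4.** *For any germs $dx,dy$ and any $\mathcal P$ with $\mathcal P\cap\sigma\mathcal P=\emptyset$, the system $\omega$ is BKP integrable at $o$ in the following two cases.*

1. *$\Sigma=\mathbb P^1$, $\sigma(z)=-z$, and $\phi_n=\delta_{n,2}B_-$.*
2. *$\Sigma$ is compact, $\sigma$ has exactly two fixed points $o,o'$, and $\phi_n=\frac12(1-\sigma^*)^{\otimes n}\phi_n^\zeta$. Here $\phi^\zeta$ is the system (3) with $\Theta=\theta(\zeta+v)$. The vector $\zeta$ corresponds, as in §4 with $p=o$, to a generic effective divisor $D$ for which $D+\sigma D-o-o'$ is canonical.*

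*Proof.* In case 1, $\tau^\phi=1$. In case 2, $(\tau^\phi)^2$ is the restriction of $\tau_\zeta$ to the odd times. By Date–Jimbo–Kashiwara–Miwa [9], this restriction is the square of a BKP tau function, expressed by a Prym theta function. Theorem D applies in both cases. ∎

Case 1 involves no blobs and may overlap with the appendix of [6]; we claim no priority for it.

## References

Items [1]–[6] are by A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin.

1. *Blobbed topological recursion and KP integrability*, arXiv:2505.03545.
2. *KP integrability through the x–y swap relation*, arXiv:2309.12176.
3. *Any topological recursion on a rational spectral curve is KP integrable*, Comm. Math. Phys. 407 (2026), 69; arXiv:2406.07391.
4. *Degenerate and irregular topological recursion*, arXiv:2408.02608.
5. *KP integrability of non-perturbative differentials*, arXiv:2412.18592.
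6. *Topological recursion for spin enumeration of hypermaps*, arXiv:2610.20464.
7. A. Alexandrov, S. Shadrin, *Elements of spin Hurwitz theory: closed algebraic formulas, blobbed topological recursion, and a proof of the Giacchetto–Kramer–Lewański conjecture*, arXiv:2105.12493.
8. G. Borot, B. Eynard, *Geometry of spectral curves and all order dispersive integrable system*, SIGMA 8 (2012), 100.
9. E. Date, M. Jimbo, M. Kashiwara, T. Miwa, *Quasi-periodic solutions of the orthogonal KP equation*, Publ. RIMS 18 (1982), 1111–1119.
10. A. Giacchetto, R. Kramer, D. Lewański, *A new spin on Hurwitz theory and ELSV via theta characteristics*, arXiv:2104.05697.
11. A. Givental, *$A_{n-1}$ singularities and $n$KdV hierarchies*, Mosc. Math. J. 3 (2003).
12. S. Guo, C. Ji, Q. Zhang, *A generalization of the Witten conjecture through spectral curve*, arXiv:2309.12271.
13. I. Kostov, N. Orantin, *CFT and topological recursion*, JHEP 11 (2010), 056.
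14. I. Krichever, *Methods of algebraic geometry in the theory of non-linear equations*, Russian Math. Surveys 32 (1977).
15. T. Miwa, M. Jimbo, E. Date, *Solitons*, Cambridge University Press, 2000.
16. G. Segal, G. Wilson, *Loop groups and equations of KdV type*, Publ. Math. IHÉS 61 (1985).
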